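\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}

\begin{document}

\title{On the $L^p$ Hardy inequality for the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Dirac operator $D$ on $\RR^d$, $d\ge3$, we study the best constant $H(p)$ in the inequality $\|Du\|_p\ge H(p)\|u/|x|\|_p$, $1<p<d$. We prove that $H(p)$ is the classical Hardy constant $(d-p)/p$ for $p_+\le p<d$, with an explicit $p_+<2$, and that $H(p)=d(p-1)/p$ for $p$ close to $1$. Near $p=2d/(d+1)$ it is strictly smaller than both numbers. For $d\ge5$ we determine $H(p)$ outside an interval of length less than $12/d^2$. These results follow from a theorem with power weights, in which the threshold for symmetry breaking is located to within $1$ for all $d$ and $p$. We also prove a rearrangement inequality for $D$, which gives a family of sharp Hardy--Sobolev inequalities for every $2\le p<d$.
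\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a scalar function $v\in C_c^\infty(\RR^d)$ and $1\le p<d$, the Hardy inequality reads
\begin{equation}\label{scalar}
 \|\nabla v\|_p\ge\frac{d-p}{p}\,\Big\|\frac{v}{|x|}\Big\|_p ,
\end{equation}
and its constant is optimal. Only the radial derivative of $v$ is needed in the proof, so that \eqref{scalar} is essentially one-dimensional.

For spinors, differential forms and functions with values in a Clifford algebra, the natural first order operator is the Dirac operator
\[
 D=\sum_{j=1}^d e_j\partial_{x_j},\qquad e_je_k+e_ke_j=-2\delta_{jk}.
\]
Let $H(p)$ be the best constant in
\begin{equation}\label{dirac}
 \|Du\|_p\ge H(p)\,\Big\|\frac{u}{|x|}\Big\|_p .
\end{equation}
Since $\|Du\|_2=\|\nabla u\|_2$, one has $H(2)=(d-2)/2$. For other exponents this identity is lost, and $|Du|$ controls no directional derivative pointwise. The Stein--Weiss inequality \cite{SW1} shows that $H(p)>0$ for $1<p<d$. On the other hand, Balinsky, Evans and Umeda \cite{BEU} found that \eqref{dirac} fails for $p=1$; see \cite{BVS} for the general theory at that exponent. Thus $H(p)$ cannot always be the constant of \eqref{scalar}.

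Sharp Hardy inequalities for $D$ are well understood in $L^2$, where a decomposition into partial waves is available. They are used in the study of the Dirac--Coulomb operator (see \cite{DELV,FP}), and the best constant for every power weight was found by Adimurthi and Tintarev \cite{AT}. Dolbeault, Esteban, Frank and Loss \cite{DEFL} obtained regions of symmetry and of symmetry breaking for Caffarelli--Kohn--Nirenberg inequalities in which $Du$ is still measured in $L^2$. They point out that no symmetrization technique is available for spinors.

Much less is known when $Du$ is measured in $L^p$. Frank and Loss \cite{FL} raised the problem of the sharp Sobolev inequality for $D$ (see also \cite{BM}), and Seo \cite{Seo} recently solved it at the conformally invariant exponent $p=2d/(d+1)$ for $d=2,3,4$. As far as we know, the value of $H(p)$ has not been determined for any $p\ne2$ in any dimension $d\ge3$. This is the problem that we address.

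The spinors $v(|x|)\phi$ and $v(|x|)x\phi$, with $\phi$ constant, show that $H(p)$ is at most
\begin{equation}\label{H0}
 H_0(p):=\min\Big\{\frac{d-p}{p},\ \frac{d(p-1)}{p}\Big\}.
\end{equation}
We will prove (see Theorem \ref{main}) that
\begin{align*}
 H(p)&=\frac{d-p}{p}&&\text{if }\ \frac{8-d+\sqrt{d^2+8d-8}}{6}\le p<d,\\
 H(p)&=\frac{d(p-1)}{p}&&\text{if }\ 1<p\le\frac{2(d-3)}{d-2},\ \text{ or if $p$ is close enough to $1$}.
\end{align*}
The first range always contains $[2,d)$, and in three dimensions it is $[5/3,3)$. Some exponents must be excluded, since $H(p)<H_0(p)$ near $p=2d/(d+1)$. We do not determine $H(p)$ between the two ranges. For $d\ge5$ they are less than $12/d^2$ apart, and in between we find $H(p)$ up to a factor $1+O(d^{-2})$.

It is essential for the proof to admit power weights (see Theorem \ref{weighted}), because the weighted family is closed under duality. This reduces the problem to exponents $s\ge2$. There we apply two quadratic identities to the spinor $|\psi|^{s/2-1}\psi$, where $\psi$ is $u$ in logarithmic coordinates, and arrive at a sum of squares. Weighted quadratic identities combined with a refined Kato inequality go back to Hijazi \cite{Hi}; see also \cite{CGH,FL,Seo}. What matters here is that the angular identity and the mixed radial--angular identity are used with independent multipliers.

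Section \ref{prelim} contains the notation and the symmetries of the best constant. In section \ref{secLower} we prove the basic lower bound, and in section \ref{secBreak} we exhibit symmetry breaking. Large exponents are treated by a different method in section \ref{secLarge}. The results on Hardy inequalities are assembled in section \ref{secMain}. Finally, in section \ref{secRearr} we prove a rearrangement inequality for $D$ and deduce sharp Hardy--Sobolev inequalities from it.

\section{Preliminaries}\label{prelim}

Throughout, $d\ge3$, $n:=d-1$, $1<p<\infty$ and $p'=p/(p-1)$. Functions take values in a Clifford module $\Sigma$. By this we mean a nonzero finite-dimensional real inner product space with skew-symmetric operators $e_1,\dots,e_d$ such that $e_je_k+e_ke_j=-2\delta_{jk}$. Examples are the Clifford algebra itself, the exterior algebra, and the complex spinors with the real part of their Hermitian product. None of our bounds depends on $\Sigma$.

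We identify $x\in\RR^d$ with $\sum x_je_j$. Then $D^2=-\Delta$ and
\[
 \la x\phi,y\phi\ra=(x\cdot y)|\phi|^2,\qquad \phi\in\Sigma .
\]
In particular $|D(v\phi)|=|\nabla v|$ if $v$ is scalar and $\phi$ is a constant unit vector.

Write $x=r\om$ with $\om\in\mS^n$. Then $xD=L-r\partial_r$, where
\[
 L:=\sum_{j<k}e_je_k(x_j\partial_{x_k}-x_k\partial_{x_j})
\]
is the negative of the Gamma operator of Clifford analysis. It acts on the sphere, is symmetric in $L^2(\mS^n;\Sigma)$, and satisfies (see \cite{DSS})
\begin{equation}\label{Lrel}
 L(L+n-1)=-\Delta_{\mS},\qquad L\om=-\om(L+n).
\end{equation}
If $\tau_1,\dots,\tau_n$ is an orthonormal basis of the tangent space at $\om$, then
\[
 L=\sum_{i=1}^n\sigma_i\partial_{\tau_i},\qquad\sigma_i:=\om\tau_i .
\]
Each $\sigma_i$ is an isometry of $\Sigma$. For a unit vector $N\in\Sigma$, the vectors $N,\sigma_1N,\dots,\sigma_nN$ are orthonormal.

We also need the Cauchy kernel $E(x):=-x/(|\mS^n||x|^d)$. For $u\in C_c^\infty(\RR^d;\Sigma)$ one has $E*Du=D(E*u)=u$.

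\begin{defn}
For $0<\g<n$, let $C(p,\g)$ be the largest constant such that
\begin{equation}\label{defC}
 \int_{\RR^d}|x|^{(\g+1)p-d}|Du|^p\,dx\ge C(p,\g)^p\int_{\RR^d}|x|^{\g p-d}|u|^p\,dx
\end{equation}
for all $u\in C_c^\infty(\RR^d\setminus\{0\};\Sigma)$.
\end{defn}

We pass to the cylinder $\cZ:=\RR\times\mS^n$, with measure $dt\,d\om$, by setting $r=e^{-t}$ and $u=r^{-\g}\psi(t,\om)$. With $A:=\partial_t+L$ we have $xDu=r^{-\g}(\g+A)\psi$, so that \eqref{defC} becomes
\begin{equation}\label{cyl}
 \|(\g+A)\psi\|_{L^p(\cZ)}\ge C(p,\g)\|\psi\|_{L^p(\cZ)} .
\end{equation}
Let $\zeta\in C_c^\infty(\RR)$ with $\zeta(0)=1$. Multiplying by $\zeta(\varepsilon t)$, smoothing, and letting $\varepsilon\to0$, we see two things. First, \eqref{cyl} extends to all locally Lipschitz $\psi$ with $\psi,A\psi\in L^p(\cZ)$. Hence \eqref{defC} holds on $C_c^\infty(\RR^d;\Sigma)$, and
\begin{equation}\label{HC}
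 H(p)=C(p,d/p-1),\qquad 1<p<d .
\end{equation}
Second, every smooth $\psi$ on the sphere satisfies
\begin{equation}\label{sphere}
 \|(\g+L)\psi\|_{L^p(\mS^n)}\ge C(p,\g)\|\psi\|_{L^p(\mS^n)} .
\end{equation}

For $g\in C_c^\infty(\cZ;\Sigma)$ define the weighted Cauchy transform
\begin{equation}\label{defR}
 R_\g g:=-r^{\g}\,E*(r^{-\g-1}\om g).
\end{equation}
This function is smooth. It is $O(r^\g)$ as $r\to0$ and $O(r^{\g-n})$ as $r\to\infty$, so it decays exponentially at both ends of $\cZ$. Moreover $(\g+A)R_\g g=R_\g(\g+A)g=g$. Therefore
\begin{equation}\label{norm}
 C(p,\g)^{-1}=\|R_\g\|_{L^p\to L^p}.
\end{equation}

\begin{lem}\label{symm}
For $0<\g<n$ one has
\[
 C(p,\g)=C(p,n-\g)=C(p',\g)\le\min\{\g,n-\g\}.
\]
The function $\g\mapsto\g-C(p,\g)$ is continuous and nondecreasing.
\end{lem}

\begin{proof}
Let $F\psi(t,\om):=\psi(-t,\om)$. By \eqref{Lrel},
\[
 (n-\g+A)\,\om F\psi=-\om F(\g+A)\psi ,
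\]
which gives the first equality. The formal adjoint of $A$ is $FAF$. Integration by parts then shows that the adjoint of $R_\g$ is $FR_\g F$, and the second equality follows from \eqref{norm}. A constant $\psi$ in \eqref{sphere} gives $C(p,\g)\le\g$. Finally, the triangle inequality in \eqref{cyl} shows that $C(p,\cdot)$ is Lipschitz with constant $1$.
\end{proof}

The bound $\min\{\g,n-\g\}$ comes from the spinors $v(|x|)\phi$ and $v(|x|)x\phi$. As in \cite{DEFL}, we speak of symmetry breaking when $C(p,\g)$ is smaller than this bound.

\section{The basic lower bound}\label{secLower}

Fix $s\ge2$ and $\psi\in C_c^\infty(\cZ;\Sigma)$. Put $\beta:=2/s$ and $\chi:=|\psi|^{s/2-1}\psi$, which is of class $C^1$. On the open set where $\psi\ne0$ we write
\[
 \chi=\xi N,\qquad\psi=\xi^\beta N,\qquad\xi=|\psi|^{s/2},\qquad|N|=1 .
\]
All integrals involving $N$ are taken over this set. On its complement the derivatives of $\chi$ vanish almost everywhere.

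Let $y_0:=\partial_t\log\xi$ and $y:=(\partial_{\tau_i}\log\xi)_{i=1}^n$. Since $\partial_tN\perp N$, there are orthogonal decompositions
\[
 LN=jN+\sum_{i=1}^nJ_i\,\sigma_iN+K,\qquad
 \partial_tN=\sum_{i=1}^nT_i\,\sigma_iN+M ,
\]
where $j\in\RR$, $J,T\in\RR^n$, and $K,M$ are orthogonal to $N$ and to all $\sigma_iN$. In this notation
\begin{align}\label{der}
\begin{split}
 L\chi&=\xi\Big(jN+\sum_i(y_i+J_i)\sigma_iN+K\Big),\\
 \partial_t\chi&=\xi\Big(y_0N+\sum_iT_i\sigma_iN+M\Big).
\end{split}
\end{align}
Each of $y_0,y,j,J,K,T,M$ is bounded after multiplication by $\xi$, so the integrals below converge.

We begin with a form of the refined Kato inequality (cf.\ \cite{Hi,CGH}).

\begin{lem}\label{kato}
With $\nabla_{\mS}$ the spherical gradient,
\[
 |\nabla_{\mS}N|^2\ge\frac{j^2+|K|^2}{n}+\frac{|J|^2}{n-1}.
\]
\end{lem}

\begin{proof}
Let $v_k:=\sigma_k\partial_{\tau_k}N$. Then $\sum_kv_k=LN$ and $\sum_k|v_k|^2=|\nabla_{\mS}N|^2$. Decompose each $v_k$ in the same way as $LN$, and apply the Cauchy--Schwarz inequality to each component of the sum. The components $j$ and $K$ are sums of $n$ terms. The component $J_i$ is a sum of only $n-1$ terms, because $\la v_i,\sigma_iN\ra=\la\partial_{\tau_i}N,N\ra=0$.
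\end{proof}

\begin{lem}\label{identities}
Put $c:=(n-2)/(n-1)$ and
\begin{align*}
 U&:=(n-1)j+2y\cdot J+\frac{n-1}{n}\,(j^2+|K|^2)+c|J|^2,\\
 V&:=y_0j+T\cdot(y+J)+\la M,K\ra .
\end{align*}
Then
\[
 \int\xi^2U\ge0,\qquad\int\xi^2V=0,\qquad\int\xi^2y_0=0 .
\]
\end{lem}

\begin{proof}
By \eqref{Lrel} and the symmetry of $L$,
\[
 \int_{\cZ}\big(|L\chi|^2+(n-1)\la L\chi,\chi\ra-|\nabla_{\mS}\chi|^2\big)=0,
 \qquad\int_{\cZ}\la\partial_t\chi,L\chi\ra=0 .
\]
These identities hold for smooth compactly supported functions, and by approximation for $\chi$. By \eqref{der}, the first integrand is
\[
 \xi^2\big(j^2+|y+J|^2+|K|^2+(n-1)j-|y|^2-|\nabla_{\mS}N|^2\big),
\]
which is at most $\xi^2U$ by Lemma \ref{kato}. The second integrand is $\xi^2V$. Lastly, $2\xi^2y_0=\partial_t|\psi|^s$.
\end{proof}

Two suitable multiples of $U$ and $V$ now give the key estimate.

\begin{prop}\label{key}
Let $s\ge2$ and $\g=2(n-1)/s-2(n-2)/s^2$. Then $0<\g\le n/2$ and
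\begin{equation}\label{keyineq}
 \int_{\cZ}|\psi|^{s-2}\,|(\g+A)\psi|^2\ge\g^2\int_{\cZ}|\psi|^s,
 \qquad\psi\in C_c^\infty(\cZ;\Sigma).
\end{equation}
Consequently $C(s,\g)=\g$.
\end{prop}

\begin{proof}
We have $\g=(n-1)\beta-(n-2)\beta^2/2>0$. Define
\begin{gather*}
 \mu:=\frac{2\g}{n-1}=2\beta-c\beta^2,\qquad
 \lambda:=1-\frac{2\g}{n}=(1-\beta)\Big(1-\frac{n-2}{n}\beta\Big),\\
 \theta:=\frac{1-\beta}{1+(1-c)\beta},\qquad\nu:=\beta(1+\theta).
\end{gather*}
Since $0<\beta\le1$ and $0\le c<1$, these numbers satisfy
\begin{equation}\label{signs}
 0\le\theta\le1,\qquad\theta^2\le(1-\beta)^2\le\lambda,\qquad0<1-c\beta\le1 .
\end{equation}
In particular $\g\le n/2$. They also satisfy
\begin{align}\label{rels}
\begin{aligned}
 \beta-\mu&=-\beta(1-c\beta),&\qquad1-c\mu&=(1-c\beta)^2,\\
 \beta-\nu&=-\theta\beta,&1-\nu&=\theta(1-c\beta).
\end{aligned}
\end{align}

From $\psi=\xi^\beta N$ we obtain $|\psi|^{s-2}|(\g+A)\psi|^2=\xi^2G$, where
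\[
 G=(\g+j+\beta y_0)^2+|\beta y+J+T|^2+|K+M|^2 .
\]
Expanding the squares gives
\begin{equation}\label{split}
 G=\g^2+2\g\beta y_0+\mu U+2\nu V+Q_0+Q_1+Q_2,
\end{equation}
with
\begin{align*}
 Q_0&=\beta^2y_0^2+2(\beta-\nu)y_0j+\lambda j^2,\\
 Q_1&=\beta^2|y|^2+2(\beta-\mu)\,y\cdot J+(1-c\mu)|J|^2\\
 &\qquad+2T\cdot\big((\beta-\nu)y+(1-\nu)J\big)+|T|^2,\\
 Q_2&=|M|^2+2(1-\nu)\la M,K\ra+\lambda|K|^2 .
\end{align*}
Set $W:=(1-c\beta)J-\beta y$. By \eqref{rels},
\begin{align*}
 Q_0&=(\beta y_0-\theta j)^2+(\lambda-\theta^2)j^2,\\
 Q_1&=|T+\theta W|^2+(1-\theta^2)|W|^2,\\
 Q_2&=|M+\theta(1-c\beta)K|^2+\big(\lambda-\theta^2(1-c\beta)^2\big)|K|^2 .
\end{align*}
All three are nonnegative by \eqref{signs}. We multiply \eqref{split} by $\xi^2=|\psi|^s$ and integrate. As $\mu>0$, Lemma \ref{identities} yields \eqref{keyineq}.

By H\"older's inequality, the left side of \eqref{keyineq} is at most $\|\psi\|_s^{s-2}\|(\g+A)\psi\|_s^2$. Hence $C(s,\g)\ge\g$, and Lemma \ref{symm} gives equality.
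\end{proof}

\section{Symmetry breaking}\label{secBreak}

As in the scalar theory of Felli and Schneider \cite{FS}, and in \cite{DEFL}, we perturb by spherical harmonics of degree one.

\begin{prop}\label{break}
Let $0<\g<n$. If $pp'\g^2>2(n-1)\g+n$, then $C(p,\g)<\g$.
\end{prop}

\begin{proof}
Fix a unit vector $\phi\in\Sigma$ and put
\[
 \eta:=L(\om_1\phi)=\sum_i(\partial_{\tau_i}\om_1)\sigma_i\phi .
\]
Then $\eta\perp\phi$ and $|\eta|^2=1-\om_1^2$. By \eqref{Lrel}, $L\eta=n\om_1\phi-(n-1)\eta$. In this proof we normalize the measure of $\mS^n$ to be $1$. The means of $\om_1$, $\om_1^2$ and $|\eta|^2$ are then $0$, $1/d$ and $n/d$. Taylor's formula gives, for $a>0$ and $h,k\in\RR$,
\begin{equation}\label{taylor}
 \|a\phi+\varepsilon(h\om_1\phi+k\eta)\|_p^2
 =a^2+\frac{\varepsilon^2}{d}\big((p-1)h^2+nk^2\big)+O(\varepsilon^3).
\end{equation}
Take $\psi=\phi+\varepsilon(h\om_1\phi+\eta)$, so that
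\[
 (\g+L)\psi=\g\phi+\varepsilon\big((\g h+n)\om_1\phi+(h+\g-n+1)\eta\big).
\]
By \eqref{taylor}, $\|(\g+L)\psi\|_p^2-\g^2\|\psi\|_p^2=\frac nd\,q(h)\varepsilon^2+O(\varepsilon^3)$, where
\[
 q(h)=h^2+2(p\g-n+1)h+(n-1)^2-2(n-1)\g+n(p-1).
\]
At $h=n-1-p\g$ this equals $(p-1)\big(n+2(n-1)\g-pp'\g^2\big)$, which is negative. The assertion follows from \eqref{sphere} for small $\varepsilon$.
\end{proof}

\section{Large exponents}\label{secLarge}

As $s\to\infty$, Proposition \ref{key} concerns $\g$ of order $1/s$, while Proposition \ref{break} requires $\g$ of order at least $1/\sqrt s$. We show that the transition takes place at the order $(\log s)/s$. In this section all constants depend only on $d$, and $C_d$ may change from line to line.

Let $P$ denote the mean over $\mS^n$ at fixed $t$, so that $PL=LP=0$. Points of $\cZ$ are written $z=(t,\om)$ and $z'=(t',\om')$.

\begin{lem}\label{kernel}
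There are a constant $\Lambda>0$ and a kernel $k(z,z')\ge0$, which is a function of $t-t'$ and $\om\cdot\om'$, with
\[
 \int_{\cZ}k\,dz=\int_{\cZ}k\,dz'=1,\qquad\int_{\cZ}(t-t')^2k\,dz'<\infty,
\]
such that the following holds. If $0<\g\le1$, $\psi\in C_c^\infty(\cZ;\Sigma)$, and $b$ differs from $(\g+A)\psi$ by a function of $t$, then
\[
 |\psi-P\psi|(z)\le\Lambda\int_{\cZ}k(z,z')\,|b(z')|\,dz' .
\]
\end{lem}

\begin{proof}
We have $(\g+A)(\psi-P\psi)=b-Pb$, and hence
\[
 \psi-P\psi=(1-P)R_\g(b-Pb).
\]
Let $x,y\in\RR^d$ correspond to $z,z'$. By Newton's theorem, the mean of $E(x-y)$ over a sphere $|x|=r$ is $E(-y)$ if $r<|y|$, and is $0$ if $r>|y|$. By \eqref{defR}, the kernel of $(1-P)R_\g$ with respect to $dz'=|y|^{-d}dy$ therefore has norm at most
\[
 k_0(z,z'):=\max\{1,|x|/|y|\}\,|y|^n\,\big|E(x-y)-E(-y)\mathbf 1_{|x|<|y|}\big| .
\]
This is a function of $t-t'$ and $\om\cdot\om'$. Its singularity has order $n=d-1$ and is integrable. Since $n\ge2$, it is $O(e^{-|t-t'|})$ for $|t-t'|\ge1$. Now use $|b-Pb|\le|b|+P|b|$, and define $\Lambda k$ as the sum of $k_0$ and its mean over $\om'$, with $\Lambda$ the total mass.
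\end{proof}

For $s\ge2$ and $a,b\in\Sigma$, let
\[
 \Phi(a,b):=|a+b|^s-|a|^s-s|a|^{s-2}\la a,b\ra .
\]
We use three elementary estimates:
\begin{gather}
 \Phi(a,b)\ge\frac s2|a|^{s-2}|b|^2,\qquad\Phi(a,b)\ge2^{1-s}|b|^s,\label{Philow}\\
 \Phi(a,b)\le\frac{s^2}{2}|b|^2(|a|+|b|)^{s-2}.\label{Phiup}
\end{gather}
The first is the tangent line inequality for $w\mapsto w^{s/2}$ at $w=|a|^2$. The second (cf.\ \cite{Li}) follows from Clarkson's inequality $|a+b|^s+|a|^s\ge2|a+b/2|^s+2|b/2|^s$ together with $\Phi(a,b/2)\ge0$. The third is Taylor's formula.

\begin{prop}\label{loglow}
If $s$ is large enough and $\g=(\log s)/(8\Lambda s)$, then $C(s,\g)=\g$.
\end{prop}

\begin{proof}
Let $\psi\in C_c^\infty(\cZ;\Sigma)$ and $f=(\g+A)\psi$. Put
\[
 m:=s\g,\qquad a:=\g P\psi,\qquad b:=f-a,\qquad v:=\g(\psi-P\psi).
\]
Then $a$ depends only on $t$, $\partial_ta=\g Pb$, and $Pv=0$. Hence $|a|^{s-2}\la a,b\ra$ and $|a|^{s-2}\la a,v\ra$ both have integral zero. With $B(z):=\Phi(a(t),b(z))$, this gives
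\[
 \|f\|_s^s-\|a\|_s^s=\int_{\cZ}B,\qquad
 \|\g\psi\|_s^s-\|a\|_s^s=\int_{\cZ}\Phi(a,v).
\]
It suffices to show that the second integral does not exceed the first.

The function $w\mapsto w^2(|a|+w)^{s-2}$ is increasing and convex on $[0,\infty)$. By \eqref{Phiup}, Lemma \ref{kernel} and Jensen's inequality,
\begin{equation}\label{jensen}
 \int_{\cZ}\Phi(a,v)\le\frac{\Lambda^2m^2}{2}\iint k(z,z')\,Y(z,z')\,dz\,dz',
\end{equation}
where
\[
 Y(z,z'):=|b(z')|^2\big(|a(t)|+\Lambda\g|b(z')|\big)^{s-2}.
\]
We estimate $Y$ in three cases, using \eqref{Philow} and $(1+4\Lambda\g)^{s-2}\le e^{4\Lambda m}$.

If $|b(z')|>4|a(t)|$, then
\[
 Y\le e^{4\Lambda m}4^{2-s}|b(z')|^s\le e^{4\Lambda m}2^{3-s}B(z').
\]

If $|b(z')|\le4|a(t)|$ and $|a(t)|^s\le4|a(t')|^s$, then
\[
 Y\le4e^{4\Lambda m}|a(t')|^{s-2}|b(z')|^2\le\frac8s\,e^{4\Lambda m}B(z').
\]

In the remaining case we have $Y\le16e^{4\Lambda m}|a(t)|^s$ and $|a(t')|^{s/2}<\frac12|a(t)|^{s/2}$. Let $I$ be the interval between $t$ and $t'$. Integrating the derivative of $|a|^{s/2}$ over $I$ gives
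\[
 |a(t)|^{s/2}\le m\int_I|a|^{s/2-1}|Pb| .
\]
By the Cauchy--Schwarz inequality and \eqref{Philow},
\[
 Y\le\frac{32m^2}{s}\,e^{4\Lambda m}\,|t-t'|\int_IPB .
\]
For fixed $t-t'$, the integral of $\int_IPB$ over $z\in\cZ$ equals $|t-t'|\int_{\cZ}B$. So this case is controlled by the second moment of $k$.

Inserting the three bounds in \eqref{jensen}, we find
\[
 \int_{\cZ}\Phi(a,v)\le C_d\,\frac{m^2(1+m^2)e^{4\Lambda m}}{s}\int_{\cZ}B .
\]
Since $e^{4\Lambda m}=\sqrt s$, the factor in front of the last integral is less than $1$ for large $s$.
\end{proof}

The logarithm cannot be improved.

\begin{prop}\label{logup}
Let $\kappa:=2^{-d-1}/d$. If $s$ is large enough and $\g=5(\log s)/(\kappa s)$, then $C(s,\g)<\g$.
\end{prop}

\begin{proof}
Let $\phi$ be a unit vector, $R:=2e^{s^2}$, and
\[
 u:=\frac1\g\big(\min\{1,r^{-\g}\}-R^{-\g}\big)_+\,\phi-\frac1d\min\{1,r^{-d}\}\,xe_1\phi .
\]
This function is Lipschitz and is $O(r^{-n})$ at infinity, so it is admissible in \eqref{defC}. The modulus $|Du|$ equals $1$ for $r<1$, equals $r^{-\g-1}$ for $1<r<R$, and vanishes for $r>R$. The left side of \eqref{defC}, with $p=s$, is thus at most $|\mS^n|(1+\log R)\le C_ds^2$.

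For large $s$ we have $\g\ge1/s$, and so $(2/R)^\g/\g\le se^{-s}\le\kappa$. On the set where $1<r<2$ and $\om_1>1/2$ it follows that
\[
 r^\g\la u,\phi\ra\ge\frac{1-(2/R)^\g}{\g}+\frac{x_1}{d\,r^d}\ge\frac1\g+\kappa .
\]
Therefore $C(s,\g)^s\le C_ds^2\g^s(1+\kappa\g)^{-s}$. For large $s$ one has $(1+\kappa\g)^s\ge e^{s\kappa\g/2}=s^{5/2}$, and the result follows.
\end{proof}

\section{The sharp Hardy inequalities}\label{secMain}

\subsection{Power weights}

For $1<p<\infty$ let $s:=\max\{p,p'\}$, and define
\begin{align*}
 \g_1(p)&:=\frac{2(d-2)}{s}-\frac{2(d-3)}{s^2}=\frac{2(d-2)}{pp'}+\frac2{s^2},\\
 \g_2(p)&:=\frac{d-2+\sqrt{(d-2)^2+(d-1)pp'}}{pp'} .
\end{align*}
Both equal $(d-1)/2$ when $p=2$, and both are smaller otherwise.

\begin{thm}\label{weighted}
Let $d\ge3$ and $1<p<\infty$. There is a number $\g_*(p)=\g_*(p')$ such that, for $0<\g<d-1$ and $\bar\g:=\min\{\g,d-1-\g\}$,
\begin{align*}
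 C(p,\g)&=\bar\g&&\text{if }\ \bar\g\le\g_*(p),\\
 \g_1(p)\le C(p,\g)&<\bar\g&&\text{if }\ \bar\g>\g_*(p).
\end{align*}
It satisfies $\g_1(p)\le\g_*(p)\le\g_2(p)$. In particular,
\begin{equation}\label{within}
 0<\g_*(p)-\frac{2(d-2)}{pp'}\le1 .
\end{equation}
Moreover, there are $c_1,c_2,s_0>0$, depending only on $d$, such that
\begin{equation}\label{logs}
 c_1\frac{\log s}{s}\le\g_*(p)\le c_2\frac{\log s}{s}\qquad\text{for }s\ge s_0 .
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{symm}, $C(p,\g)=C(s,\bar\g)$. On $(0,n/2]$ the function $\g-C(s,\g)$ is nonnegative, continuous and nondecreasing. It vanishes at $\g_1$ by Proposition \ref{key}. Its zero set is therefore an interval $(0,\g_*]$ with $\g_*\ge\g_1$. Proposition \ref{break} gives $\g_*\le\g_2$, and Propositions \ref{loglow} and \ref{logup} give \eqref{logs}. Estimate \eqref{within} follows from
\[
 \g_2(p)\le\frac{2(d-2)}{pp'}+\frac{d-1}{2(d-2)} .
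\]

It remains to show that $C(p,\g)\ge\g_1$ for $\g_1\le\g\le n-\g_1$. This is interpolation with change of measure \cite{SW2}. We pass to the complexification of $\Sigma$, which is again a Clifford module, and define $R_w$ by \eqref{defR} for complex $w$. For test functions $g$ and $h$, the pairing of $R_wg$ with $h$ is entire in $w$ and bounded on vertical strips. For real $\g$ and $\tau$ we have $R_{\g+i\tau}=r^{i\tau}R_\g r^{-i\tau}$. So by \eqref{norm} the $L^p$ norm of $R_w$ is $1/\g_1$ on both lines $\operatorname{Re}w=\g_1$ and $\operatorname{Re}w=n-\g_1$. The three lines theorem gives the same bound between them.
\end{proof}

\begin{rem}
Since $\g_2(p)$ has order $s^{-1/2}$, estimate \eqref{logs} shows that for large $s$ symmetry breaks long before the perturbation of section \ref{secBreak} detects it.
\end{rem}

\subsection{The unweighted case}

Recall the definition \eqref{H0} of $H_0(p)$, and put
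\[
 p_+:=\frac{8-d+\sqrt{d^2+8d-8}}{6}.
\]

\begin{thm}\label{main}
Let $d\ge3$ and $1<p<d$. The best constant in \eqref{dirac} has the following properties.
\begin{enumerate}
\item[(i)] If $p\ge p_+$, and in particular if $p\ge2$, then $H(p)=(d-p)/p$.
\item[(ii)] There is $p_->1$, depending only on $d$, such that $H(p)=d(p-1)/p$ for $p\le p_-$. For $d\ge5$ one can take $p_-=2(d-3)/(d-2)$.
\item[(iii)] If $pp'H_0(p)^2>2(d-2)H_0(p)+d-1$, then $H(p)<H_0(p)$. This is the case in a neighbourhood of $p=2d/(d+1)$.
\item[(iv)] If $d\ge5$ and $p_-=2(d-3)/(d-2)$, then $p_+-p_-<12/d^2$, and for all $p$
\[
 \Big(1-\frac{3}{(d-1)(d-3)}\Big)H_0(p)\le H(p)\le H_0(p).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{HC} we can apply Theorem \ref{weighted} with $\g=(d-p)/p$. Then $d-1-\g=d/p'$ and $\bar\g=H_0(p)$.

(i) It suffices to check that $\g\le\g_1(p)$, since $\g_1(p)\le n/2$. We compute
\[
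 p^2\big(\g_1(p)-\g\big)=
 \begin{cases}
 (p-2)(p+d-2)+2,&p\ge2,\\
 3p^2+(d-8)p-2(d-3),&p\le2 .
 \end{cases}
\]
The first expression is positive. The larger root of the second is $p_+$. From $d^2+8d-8=(d+4)^2-24$ we get $p_+<2-2/(d+4)$.

(ii) Here $s=p'$, and we need $d/s\le\g_*(p)$. For large $s$ this follows from \eqref{logs}. Furthermore,
\[
 s^2\big(\g_1(p)-d/s\big)=(d-4)s-2(d-3).
\]
For $d\ge5$ this is nonnegative exactly when $p\le2(d-3)/(d-2)$.

(iii) The hypothesis says that $\bar\g>\g_2(p)$. At $p=2d/(d+1)$ we have $H_0=(d-1)/2$, hence $4H_0^2=2(d-2)H_0+d-1$, while $pp'>4$.

(iv) We have
\[
 p_+-p_-<\frac2{d-2}-\frac2{d+4}<\frac{12}{d^2}.
\]
By (i) and (ii), only $p_-<p<p_+$ needs to be considered. There $\beta=2/p'$ lies between $(d-4)/(d-3)$ and $1$. Theorem \ref{weighted} and $H_0\le n/2$ give
\[
 \frac{H(p)}{H_0(p)}\ge\frac{2\g_1(p)}{n}
 =1-(1-\beta)\Big(1-\frac{d-3}{d-1}\beta\Big)\ge1-\frac1{d-3}\cdot\frac3{d-1}.\qedhere
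\]
\end{proof}

The theorem applies in particular to differential forms. Let $\mathrm d$ be the exterior derivative and $\mathrm d^*$ its formal adjoint.

\begin{cor}\label{forms}
Let $d\ge3$, $p_+\le p<d$ and $0\le k\le d$. Every smooth compactly supported $k$-form $u$ on $\RR^d$ satisfies
\[
 \int_{\RR^d}\big(|\mathrm du|^2+|\mathrm d^*u|^2\big)^{p/2}dx
 \ge\Big(\frac{d-p}{p}\Big)^p\int_{\RR^d}\frac{|u|^p}{|x|^p}\,dx,
\]
and the constant is optimal. In particular, for vector fields on $\RR^3$ and $5/3\le p<3$,
\[
 \int_{\RR^3}\big(|\operatorname{curl}u|^2+|\operatorname{div}u|^2\big)^{p/2}dx
 \ge\Big(\frac{3-p}{p}\Big)^p\int_{\RR^3}\frac{|u|^p}{|x|^p}\,dx .
\]
\end{cor}

\begin{proof}
Let $\Sigma$ be the exterior algebra, with $e_j$ equal to exterior minus interior multiplication by the $j$th basis vector. Then $D=\mathrm d+\mathrm d^*$, and $\mathrm du\perp\mathrm d^*u$ because their degrees differ. Scalar multiples of a constant $k$-form reduce the inequality to \eqref{scalar}, which shows optimality.
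\end{proof}

\begin{rem}
For $d=3$, the condition in Theorem \ref{main} (iii) reads $9p^2-17p+6>0$ when $p\le3/2$, and $p^3-6p^2+3p+6>0$ when $p\ge3/2$. It holds for $1.42\le p\le1.54$. So the Dirac operator on $\RR^3$ satisfies the Hardy inequality with the classical constant for $5/3\le p<3$, and does not for $p\le1.54$. We do not know the exact transition exponent, nor the value of $H(p)$ where symmetry is broken.
\end{rem}

\section{Rearrangement and Hardy--Sobolev inequalities}\label{secRearr}

For $p\ge2$ the scalar constants persist in a wider family of inequalities. The reason is that the bound $\|Du\|_2\ge\|\nabla|u|\|_2$ can be localized to the superlevel sets of $|u|$.

\begin{lem}\label{level}
Let $u\in C_c^\infty(\RR^d;\Sigma)$ and $\rho=|u|$, and put $N=u/\rho$ where $u\ne0$. For every $\tau>0$,
\[
 \int_{\{\rho>\tau\}}|Du|^2
 =\int_{\{\rho>\tau\}}\Big(|\nabla\rho|^2+\tau^2|DN|^2+(\rho^2-\tau^2)|\nabla N|^2\Big).
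\]
\end{lem}

\begin{proof}
On $\{\rho>0\}$ define a vector field by $X_j:=\la e_jN,DN\ra$. Then
\[
 |Du|^2=|\nabla\rho|^2+2\rho\,\nabla\rho\cdot X+\rho^2|DN|^2 .
\]
Since $D^2=-\Delta$ and $|N|=1$,
\[
 \operatorname{div}X=|DN|^2+\la N,\Delta N\ra=|DN|^2-|\nabla N|^2 .
\]
The function $(\rho^2-\tau^2)_+$ is Lipschitz and has compact support in $\{\rho>0\}$. Integrating by parts against it gives
\[
 \int_{\{\rho>\tau\}}2\rho\,\nabla\rho\cdot X
 =\int_{\{\rho>\tau\}}(\rho^2-\tau^2)\big(|\nabla N|^2-|DN|^2\big),
\]
and the identity follows.
\end{proof}

We write $u^*$ for the symmetric decreasing rearrangement of $|u|$, and $B_R$ for the ball of radius $R$ about the origin.

\begin{thm}\label{rearr}
For $u\in C_c^\infty(\RR^d;\Sigma)$ and every $R>0$,
\[
 \int_{B_R}|\nabla u^*|^2\,dx\le\int_{B_R}\big((Du)^*\big)^2\,dx .
\]
\end{thm}

\begin{proof}
Let $\tau$ be the value of $u^*$ on $\partial B_R$. The set $\{|u|>\tau\}$ has measure at most $|B_R|$, and $\nabla u^*=0$ almost everywhere on $\{u^*=\tau\}$. We apply the P\'olya--Szeg\H{o} inequality $\|\nabla v^*\|_2\le\|\nabla v\|_2$ (see \cite{Ta}) to $v=(|u|-\tau)_+$. We then apply Lemma \ref{level}, passing to the limit if $\tau=0$. This gives
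\[
 \int_{B_R}|\nabla u^*|^2\le\int_{\{|u|>\tau\}}\big|\nabla|u|\big|^2
 \le\int_{\{|u|>\tau\}}|Du|^2\le\int_{B_R}\big((Du)^*\big)^2 .\qedhere
\]
\end{proof}

For $1<p<d$, $0\le\alpha\le p$ and $q=p(d-\alpha)/(d-p)$, put
\[
 \|v\|_{q,\alpha}:=\Big(\int_{\RR^d}\frac{|v|^q}{|x|^\alpha}\,dx\Big)^{1/q}.
\]
Let $S_{p,\alpha}>0$ be the best constant in the scalar Hardy--Sobolev inequality $\|\nabla v\|_p\ge S_{p,\alpha}\|v\|_{q,\alpha}$. For $\alpha<p$ it is attained in $\dot W^{1,p}(\RR^d)$ by (see \cite{GY})
\[
 v_{p,\alpha}(x)=\big(1+|x|^{\frac{p-\alpha}{p-1}}\big)^{-\frac{d-p}{p-\alpha}} .
\]

\begin{thm}\label{HS}
Let $2\le p<d$, $1\le\alpha\le p$ and $q=p(d-\alpha)/(d-p)$. For all $u\in C_c^\infty(\RR^d;\Sigma)$,
\[
 \|Du\|_p\ge S_{p,\alpha}\|u^*\|_{q,\alpha}\ge S_{p,\alpha}\|u\|_{q,\alpha}.
\]
The constant is optimal. For $\alpha<p$, equality holds for $v_{p,\alpha}\phi\in\dot W^{1,p}(\RR^d;\Sigma)$, with $\phi$ constant.
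\end{thm}

\begin{proof}
The second inequality is the Hardy--Littlewood rearrangement inequality. The statements on optimality follow from $|D(v\phi)|=|\nabla v||\phi|$.

For the first inequality let $u\ne0$. Put $I:=\|u^*\|_{q,\alpha}$ and $g(r):=u^*(r)^{q-1}r^{-\alpha}$, and define
\[
 \Theta(r):=r^{1-d}\int_0^rg(\ell)\ell^{d-1}d\ell=\int_0^1r\ell\,g(r\ell)\,\ell^{d-2}d\ell .
\]
Because $\alpha\ge1$, the function $rg(r)$ is nonincreasing. Hence $\Theta$ is positive and nonincreasing.

For a radial Lipschitz function $v$ with compact support,
\begin{equation}\label{parts}
 \int_{\RR^d}vg\,dx=-\int_{\RR^d}(\partial_rv)\,\Theta\,dx .
\end{equation}
By H\"older's inequality and the scalar Hardy--Sobolev inequality, the left side is at most $S_{p,\alpha}^{-1}I^{q-1}\|\partial_rv\|_p$ in modulus. Any bounded radial function with compact support can serve as $\partial_rv$. Therefore
\begin{equation}\label{Theta}
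 \|\Theta\|_{p'}\le S_{p,\alpha}^{-1}I^{q-1}.
\end{equation}

Since $p'\le2$, the weight $\Theta^{2-p'}$ is nonincreasing. The layer cake formula, Theorem \ref{rearr} and H\"older's inequality give
\[
 \int|\nabla u^*|^2\Theta^{2-p'}\le\int\big((Du)^*\big)^2\Theta^{2-p'}
 \le\|Du\|_p^2\,\|\Theta\|_{p'}^{2-p'} .
\]
Taking $v=u^*$ in \eqref{parts}, we conclude that
\[
 I^q=\int|\nabla u^*|\,\Theta
 \le\Big(\int|\nabla u^*|^2\Theta^{2-p'}\Big)^{1/2}\|\Theta\|_{p'}^{p'/2}
 \le\|Du\|_p\|\Theta\|_{p'} .
\]
Together with \eqref{Theta}, this is the assertion.
\end{proof}

\begin{rem}
The quantity $\|u^*\|_{q,\alpha}$ is a constant multiple of the norm of $u$ in the Lorentz space $L^{p^*,q}$, where $p^*=dp/(d-p)$. So Theorem \ref{HS} gives the sharp Dirac--Sobolev inequality in $L^{p^*,q}$ for $p\le q\le p(d-1)/(d-p)$. The argument does not reach $\alpha<1$, and in particular not the ordinary Sobolev inequality, because $\Theta$ then increases near the origin.
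\end{rem}

\begin{thebibliography}{99}

\bibitem{AT} Adimurthi and K. Tintarev,
\emph{Hardy inequalities for weighted Dirac operator}, arXiv:0812.2778.

\bibitem{BEU} A. A. Balinsky, W. D. Evans and T. Umeda,
\emph{The Dirac--Hardy and Dirac--Sobolev inequalities in $L^1$},
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 791--801.

\bibitem{BM} B. Bieganowski and J. Mederski,
\emph{Explicit counterexamples to Frank--Loss optimizer conjectures for critical Dirac and vector Sobolev inequalities}, arXiv:2610.15787.

\bibitem{BVS} P. Bousquet and J. Van Schaftingen,
\emph{Hardy--Sobolev inequalities for vector fields and canceling linear differential operators}, arXiv:1305.4262.

\bibitem{CGH} D. M. J. Calderbank, P. Gauduchon and M. Herzlich,
\emph{Refined Kato inequalities and conformal weights in Riemannian geometry},
J. Funct. Anal. \textbf{173} (2000), 214--255.

\bibitem{DSS} R. Delanghe, F. Sommen and V. Sou\v{c}ek,
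\emph{Clifford Algebra and Spinor-Valued Functions}, Kluwer, Dordrecht, 1992.

\bibitem{DEFL} J. Dolbeault, M. J. Esteban, R. L. Frank and M. Loss,
\emph{The CKN inequality for spinors: symmetry and symmetry breaking}, arXiv:2504.16909.

\bibitem{DELV} J. Dolbeault, M. J. Esteban, M. Loss and L. Vega,
\emph{An analytical proof of Hardy-like inequalities related to the Dirac operator},
J. Funct. Anal. \textbf{216} (2004), 1--21.

\bibitem{FP} L. Fanelli and F. Pizzichillo,
\emph{A relativistic Hardy-type inequality with minimisers}, arXiv:2411.07789.

\bibitem{FS} V. Felli and M. Schneider,
\emph{Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type},
J. Differential Equations \textbf{191} (2003), 121--142.

\bibitem{FL} R. L. Frank and M. Loss,
\emph{Which magnetic fields support a zero mode?},
J. Reine Angew. Math. \textbf{788} (2022), 1--36.

\bibitem{GY} N. Ghoussoub and C. Yuan,
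\emph{Multiple solutions for quasi-linear PDEs involving the critical Sobolev and Hardy exponents},
Trans. Amer. Math. Soc. \textbf{352} (2000), 5703--5743.

\bibitem{Hi} O. Hijazi,
\emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors},
Comm. Math. Phys. \textbf{104} (1986), 151--162.

\bibitem{Li} P. Lindqvist,
\emph{On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$},
Proc. Amer. Math. Soc. \textbf{109} (1990), 157--164.

\bibitem{Seo} J. Seo,
\emph{Sharp Dirac--Sobolev inequalities in low dimensions}, arXiv:2611.37607.

\bibitem{SW1} E. M. Stein and G. Weiss,
\emph{Fractional integrals on $n$-dimensional Euclidean space},
J. Math. Mech. \textbf{7} (1958), 503--514.

\bibitem{SW2} E. M. Stein and G. Weiss,
\emph{Interpolation of operators with change of measures},
Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

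\bibitem{Ta} G. Talenti,
\emph{Best constant in Sobolev inequality},
Ann. Mat. Pura Appl. \textbf{110} (1976), 353--372.

\end{thebibliography}

\end{document}
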